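\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Disc}{\operatorname{Disc}}

\title{The roots of large polynomial systems on graphs\\ are locally determined and equidistribute}
\author{Claude}
\date{Autonomous unpublished manuscript}

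\begin{document}

\begin{abstract}
Consider $N$ equations $x_v^d=P_v(x)$ with $\deg P_v<d$, indexed by the vertices of a graph of bounded degree. We prove that, after an arbitrarily small random perturbation of the constant terms, the law of a random complex root near a vertex is determined by the nearby equations, up to an exponentially small error. This holds on every graph and at every coupling strength, and gives equidistribution along every Benjamini--Schramm convergent sequence. With no perturbation, the periodic solutions of a lattice equation on $\Z^D$ equidistribute for all parameters outside a polar set, and for all parameters when the coupling is one-way.
\end{abstract}

\maketitle

\noindent{\bf Notation.}
For a vector $x$, we write $\|x\|$ for the sup norm and $|x|$ for the Euclidean norm. Matrices carry the operator norm associated with the sup norm. The norm $\|\phi\|_{\Cc^2}$ is the supremum of the moduli of the partial derivatives of $\phi$ of order at most 2. We write $\langle\nu,\phi\rangle$ for $\int\phi\,d\nu$, $\T$ for the unit circle, and p.s.h.\ for plurisubharmonic. In a graph with vertex set $V$, the set $B_r(A)$ consists of the vertices at distance at most $r$ from $A$, and $\partial B:=B_1(B)\setminus B$. Functions on $\C^A$ are also seen as functions on $\C^V$. Roots are always counted with multiplicity.

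\section{Introduction}

The distribution of the roots of polynomial systems is well understood in two regimes. In the first, the number of unknowns is fixed and the degree grows \cite{Bay,DGS,SZ}. In the second, the system describes the periodic points of a map. Equidistribution is then due to Lyubich for rational maps \cite{Lyu}, Briend--Duval for endomorphisms of projective spaces \cite{BrD}, Bedford--Lyubich--Smillie for H\'enon maps \cite{BLS}, and Dinh--Sibony for their higher dimensional analogues \cite{DS}. For H\'enon maps, an exponential speed was recently obtained by de Th\'elin, Dinh and Kaufmann \cite{DDK}.

A periodic orbit of a H\'enon map solves a system of bounded degree whose unknowns sit on a long cycle. Replacing the cycle by a large torus, or by any large graph, leads to the finite models of Gromov's symbolic algebraic varieties \cite{Gro}. The aim of this paper is to decide whether the roots of such systems have a limiting distribution, and whether it depends only on the local structure of the system.

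\medskip

We fix integers $d,\Delta\geq2$ and a real number $M\geq1$, and set $\theta:=1-1/d$.

\begin{definition}\label{d:system}
A \emph{monic system} consists of a finite or countable graph, with vertex set $V$ and degrees at most $\Delta$, and of polynomials $P_v$, $v\in V$. Each $P_v$ has degree at most $d-1$, involves only the $x_u$ with $u\in B_1(v)$, and the moduli of its coefficients add up to at most $M$. Given $b\in\C^V$, the equations of the system are
\[
F_v(x):=x_v^d-P_v(x)=b_v\qquad(v\in V).
\]
\end{definition}

Examples include the H\'enon recurrence $p(x_v)=x_{v+1}+ax_{v-1}$ on $\Z$, lattices of linearly coupled polynomial or H\'enon maps, and the equations
\[
x_v^3-\alpha x_v+\beta\sum_{u\sim v}(x_v-x_u)=b_v
\]
for the critical points of the $\phi^4$ model in an external field $b$ on any graph of bounded degree.

When $N:=|V|$ is finite, there are $d^N$ roots, and we denote by $\nu_b$ the uniform probability measure on them. For a finite set $B\subset V$ and $y\in\T^{\partial B}$, the equations indexed by $B$, with $x_u=y_u$ on $\partial B$, have $d^{|B|}$ roots. We denote by $\mu_{B,b}$ the uniform probability measure on these roots, averaged over $y\in\T^{\partial B}$. It depends only on the equations indexed by $B$. We omit $b$ from the notation when $b=0$.

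\medskip

The linear counterpart of our question is classical. Spectral measures of self-adjoint operators are local, which is the starting point of L\"uck's approximation theorem \cite{Luc}. Eigenvalue distributions of non-normal operators are not, but become so after a small random perturbation, by a theorem of \'Sniady \cite{Sni}. Periodic points of $\Z^D$-actions by group automorphisms are studied in \cite{LSW}. For roots of graph polynomials, holomorphic moments are local \cite{AH,CF}. For non-linear systems on graphs, the results we know of require a weak coupling, so that the roots can be continued from the uncoupled ones \cite{AA,HMSS,MS}. A mean-field model is analysed, at a physical level of rigour, in \cite{KK}. We do not know of a previous answer at arbitrary coupling, even for the tori $(\Z/L\Z)^2$.

Our main result holds with no condition on the coupling or on the growth of the graph. Throughout, $K$ denotes either the closed unit disc or the interval $[-1,1]$.

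\begin{theorem}\label{t:local}
Consider a finite monic system, a non-empty set $A\subset V$, an integer $r\geq1$ and $0<\eps\leq1$. Set $B:=B_r(A)$. Let the $b_v$ with $v\in\partial B$ be independent and uniformly distributed in $\eps K$, and let the other $b_v$ be fixed, with $|b_v|\leq1$. Then, for every $\Cc^2$ function $\phi$ on $\C^A$,
\[
\E\,\big|\langle\nu_b-\mu_{B,b},\phi\rangle\big|\leq C\,|A|^4\,\|\phi\|_{\Cc^2}\;\theta^r\Big(r+\log\frac1\eps\Big),
\]
where $C$ depends only on $d$, $\Delta$ and $M$.
\end{theorem}

By conditioning, the estimate also holds when all the $b_v$ are independent and uniform in $\eps K$. We call such a $b$ a \emph{noise of size} $\eps$. The size may be doubly exponentially small in $r$. This threshold is sharp, and the noise cannot be removed, see Example \ref{e:sharp}.

We show in Proposition \ref{p:canonical} that, for every connected monic system and every $\|b\|\leq 1$, the measures $\mu_{B_r(o),b}$ converge to a measure $\mu_b$ which does not depend on the vertex $o$. We call it the \emph{canonical measure} of the system.

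Two connected pointed systems are close if large balls around their base points are isomorphic, with close coefficients. The same definition applies to triples $(\Sc,o,x)$ with $x\in\C^V$. Following Benjamini and Schramm \cite{BS}, we say that finite systems $\Sc_n$ \emph{converge} to a random pointed system $(\Sc,o)$ if the component of a uniformly chosen vertex, pointed at that vertex, converges in law to $(\Sc,o)$.

\begin{corollary}\label{c:BS}
Let $\Sc_n$ be finite monic systems converging to $(\Sc,o)$, with $|V_n|\to\infty$. Add to $\Sc_n$ a noise of size $\eps_n$ and let $x^{(n)}$ be a uniformly chosen root. Then the empirical measures
\[
\frac1{|V_n|}\sum_{v\in V_n}\delta_{(\Sc_n,v,x^{(n)})}
\]
converge in probability to the law of $(\Sc,o,x)$, where $x$ has law $\mu_b$, in both of the following cases:
\begin{enumerate}
\item[{\rm(i)}] $\eps_n=\eps$ is constant, and $b$ is a noise of size $\eps$ on $\Sc$;
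\item[{\rm(ii)}] $K$ is the disc, $\eps_n\to0$ slowly enough, and $b=0$.
\end{enumerate}
\end{corollary}

In particular, the complex critical points of the $\phi^4$ model in a random field have the same local statistics on all regular graphs of given degree and large girth, whatever the coupling $\beta$.

\medskip

On lattices we can dispense with the noise. Let $P$ be a polynomial of degree at most $d-1$ in variables indexed by $\{-\ell,\dots,\ell\}^D$, with $\ell\geq1$, and consider for $c\in\C$ the equation
\begin{equation}\label{eq:lattice}
x_v^d=P\big((x_{v+e})_{\|e\|\leq\ell}\big)+c\qquad(v\in\Z^D).
\end{equation}
It is a monic system on the graph which joins $u\neq v$ when $\|u-v\|\leq\ell$. Its canonical measure $\mu$ is translation invariant. Let $\nu_L$ be the uniform probability measure on the $d^{L^D}$ solutions which have period $L$ in every coordinate direction.

\begin{theorem}\label{t:periodic}
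For every $P$ there is a polar set $\mathcal E\subset\C$ with the following property. If $c\notin\mathcal E$, then all periodic solutions of \eqref{eq:lattice} are simple and, for every $\Cc^2$ function $\phi$ of finitely many coordinates,
\[
\langle\nu_L,\phi\rangle=\langle\mu,\phi\rangle+O\big(L^{D+2}\,\theta^{L/(4\ell)}\big).
\]
If $P$ has integer coefficients, then $\mathcal E$ contains no rational number whose denominator has a prime factor not dividing $d$.
\end{theorem}

We do not know whether convergence holds for $c\in\mathcal E$ in general. We prove that it does for one-way coupled lattices. For $D=1$, the next statement is the polynomial case of Lyubich's theorem.

\begin{theorem}\label{t:oneway}
Let $p$ be any monic polynomial of degree $d$ and let $a_1,\dots,a_D$ be any complex numbers with $a_1\neq0$. For the equation
\begin{equation}\label{eq:oneway}
p(x_v)=a_1x_{v+e_1}+\dots+a_Dx_{v+e_D}\qquad(v\in\Z^D),
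\end{equation}
where $(e_i)$ is the standard basis, $\nu_L$ converges weakly to $\mu$, and the proportion of simple solutions tends to $1$.
\end{theorem}

Let us describe the proofs. If $\phi$ is p.s.h.\ with logarithmic growth, then $\langle\nu_b,\phi\rangle$ is a p.s.h.\ function of the constant terms on $\partial B$, and it grows at most like $\theta^r\log\|b\|$. Such a function is everywhere below its maximum on a polydisc, and is close to this maximum on average. We show that the maximum is a local quantity. This gives an upper bound valid for \emph{every} $b$ and a lower bound valid on average. Upper bounds which are uniform over p.s.h.\ test functions were used by Dinh \cite{Dinh} and Bianchi--Dinh \cite{BD} to obtain two-sided mixing estimates for H\'enon maps, and we use ours in the same way.

The difficulty is that the number $m$ of boundary vertices may grow much faster than $\theta^{-r}$, so one cannot add up their influences. Instead we vary all of them at once, and lose only a factor $\log m$. To remove the noise, it is enough to know that most roots are not doubly exponentially degenerate. We obtain this from the discriminant for Theorem \ref{t:periodic}, and from the area method of Lyubich and Briend--Duval \cite{BrD,Lyu} for Theorem \ref{t:oneway}.

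\section{Monic systems and one-sided estimates for p.s.h.\ test functions}\label{s:estimates}

In this section the system is finite, and $C$ denotes constants depending only on $d,\Delta,M$. Set $R:=2M$.

\begin{lemma}\label{l:size}
If $F(x)=b$, then for every $v\in V$ we have
\[
\log^+\frac{|x_v|}R\leq\frac1d\max_{u\in V}\theta^{\dist(u,v)}\log^+|b_u|.
\]
In particular, $\|x\|\leq R$ when $\|b\|\leq1$.
\end{lemma}

\begin{proof}
Set $\xi_w:=\log^+(|x_w|/R)$ and $Y_w:=\max(1,\max_{u\in B_1(w)}|x_u|)$. Since $|x_w|^d\leq MY_w^{d-1}+|b_w|$, we have $|x_w|\leq\max\big(R(Y_w/R)^\theta,(2|b_w|)^{1/d}\big)$. Hence
\[
\xi_w\leq\max\Big(\theta\max_{u\in B_1(w)}\xi_u,\ \frac1d\log^+|b_w|\Big).
\]
Assume $\xi_v>0$. Among the vertices $w$ which maximize $\theta^{\dist(w,v)}\xi_w$, choose one with the largest $\xi_w$. If $\xi_w\leq\theta\xi_u$ for some $u\in B_1(w)$, then $u$ is also a maximizer and $\xi_u>\xi_w$, which is impossible. So $\xi_w\leq d^{-1}\log^+|b_w|$, and the lemma follows.
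\end{proof}

We recall some standard facts. The system has no root at infinity, so $F\colon\C^V\to\C^V$ is a finite map of degree $d^N$. The measure $\nu_b$ depends continuously on $b$ and on the coefficients. If $\phi$ is continuous and p.s.h., then so is $b\mapsto\langle\nu_b,\phi\rangle$.

Let $J$ be the Jacobian matrix of $F$. The leading terms $x_v^d$ are monic and pairwise coprime, so the monomials with all exponents less than $d$ form a basis of the quotient by the equations, over any ring of coefficients. The \emph{discriminant}
\[
\Disc:=\prod_{F(x)=b}\det J(x)
\]
is the determinant of the multiplication by $\det J$ in this basis. It is therefore a polynomial with integer coefficients in $b$ and in the coefficients of the $P_v$. By Sard's theorem, for any given $P_v$ it is non-zero for almost every $b$.

We will also use the following property. It is clear when all roots are simple, and follows in general by continuity.

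\smallskip
\noindent$(\ast)$ \emph{Suppose that the equations indexed by $W\subset V$ involve only $x_W$. Then a uniform root is obtained by choosing a uniform root $x_W$ of these equations, and then a uniform root of the remaining ones.}
\smallskip

In particular, $\mu_{B\cup B',b}=\mu_{B,b}\otimes\mu_{B',b}$ when $\dist(B,B')\geq3$, and $\mu_{B,b}$ is a marginal of $\nu_b$ when $\partial B=\varnothing$.

\medskip

Let $\Pc(A)$ be the set of p.s.h.\ functions $\phi$ on $\C^A$ which are $1$-Lipschitz for the Euclidean norm and satisfy $\phi\leq\log^+\|x\|+O(1)$.

\begin{lemma}\label{l:decomposition}
If $\|\phi\|_{\Cc^2}\leq1$, there are $\phi_1,\phi_2\in\Pc(A)$ such that $\phi=C|A|^3(\phi_1-\phi_2)$ on $\{\|x\|\leq R\}$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\chi:=\chi_0\big(|x|^2/(|A|R^2)\big)$. The gradient and the Hessian of $\chi\phi$ have Euclidean norms $O(|A|)$. On the support of $\chi$, the Levi form of $\log(1+|x|^2)$ is at least $(1+2|A|R^2)^{-2}$. For $C$ large, we can thus take $\phi_2:=\frac14\log(1+|x|^2)$ and $\phi_1:=\phi_2+\chi\phi/(C|A|^3)$.
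\end{proof}

The next lemma is an inequality of Remez type, in the spirit of \cite{BG,CW}. What matters for us is the logarithmic dependence on the dimension.

\begin{lemma}\label{l:mean}
Let $u$ be a continuous p.s.h.\ function on $\C^m$ with $u\leq\delta\log^+\|b\|+O(1)$, and let $0<\eps\leq\rho$. Then the mean of $u$ on $\eps K^m$ is at least
\[
\max_{\|b\|\leq\rho}u-\delta\log(70m\rho/\eps).
\]
\end{lemma}

\begin{proof}
The set $X:=\eps K^m$ is convex, of real dimension $k\leq2m$. Let $b^*$ be a point of $X$ where $u|_X$ is maximal. In polar coordinates centred at $b^*$, a uniform point of $X$ can be written as $b^*+\tau(b'-b^*)$, where $\tau$ is independent of $b'$ and has density $k\tau^{k-1}\leq k$ on $[0,1]$.

Fix $b'$. The subharmonic function $g(z):=u(b^*+z(b'-b^*))$ has a Riesz measure $\sigma$ of mass at most $\delta$, and by \cite[Chapter 4]{HK}
\[
g(\tau)-g(0)=\int\log|1-\tau/z|\,d\sigma(z).
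\]
The integrand is at least $-\log2$ for $|z|\geq2$, and at least $\log(|\tau-z|/2)$ for $|z|\leq2$. The event $|\tau-z|<s$ has probability at most $2ks$, so $\E\log|\tau-z|\geq-1-\log(2k)$. Hence the mean of $u$ on $X$ is at least $\max_Xu-\delta\log(8em)$.

By Siciak's product formula \cite[Theorem 5.1.8]{Kli}, the extremal function of $X$ is the maximum of the Green functions of its factors. These are at most $\log(1+2|b_j|/\eps)$. Therefore $\max_{\|b\|\leq\rho}u\leq\max_Xu+\delta\log(3\rho/\eps)$, and we conclude since $24e<70$.
\end{proof}

Fix now $A\subset B\subset V$ such that $S:=\partial B$ has cardinality $m\geq1$ and $\dist(A,S)\geq r\geq1$. Fix also $\phi\in\Pc(A)$ and the $b_v$ for $v\notin S$, with $|b_v|\leq1$. For $0\leq t\leq1$, let $F^t$ be the monic system obtained by replacing $P_u$ by $tP_u$ for all $u\in S$. Let $\Phi_t(b_S)$ be the mean of $\phi$ over the roots of $F^t=b$. It is continuous and p.s.h.\ on $\C^S$ and, by Lemma \ref{l:size},
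\begin{equation}\label{eq:growth}
\Phi_t(b_S)\leq\theta^r\log^+\|b_S\|+O(1).
\end{equation}
The following lemma says that the two sides of $S$ decouple when $b_S$ is large.

\begin{lemma}\label{l:decoupling}
For $\rho\geq1$, let $I_t$ be the mean of $\Phi_t$ on the polydisc $\{\|b_S\|\leq\rho\}$. Then
\[
|I_1-I_0|\leq C|A|\,m\,\rho^{-1/d^2}.
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that the $b_v$ with $v\notin S$ are generic. Then, for almost every $b_S$, the discriminant of $F^t=b$ vanishes for only finitely many $t$. For the other $t$, each root is locally a smooth function of $(t,b)$, and differentiating the equations gives
\[
\frac{\partial x}{\partial t}=\sum_{u\in S}P_u(x)\frac{\partial x}{\partial b_u}.
\]
By Lemma \ref{l:size}, we have $\|x\|\leq R\rho^{1/d}$, hence $|P_u(x)|\leq C\rho^\theta$. Since $\Phi_t$ is continuous in $t$ and $\phi$ is $1$-Lipschitz,
\begin{equation}\label{eq:variation}
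|\Phi_1(b_S)-\Phi_0(b_S)|\leq C\rho^\theta\sum_{v\in A}\sum_{u\in S}\int_0^1d^{-N}\sum_x\Big|\frac{\partial x_v}{\partial b_u}\Big|\,dt,
\end{equation}
where the last sum is over the simple roots of $F^t=b$.

Fix $t,u,v$ and all the constant terms except $b_u$. The simple roots with $|b_u|<\rho$ form a smooth curve. The integral of $\sum_x|\partial x_v/\partial b_u|^2$ over this disc is the area of the image of the curve by $x_v$, counted with multiplicity. By B\'ezout's theorem, the $N-1$ equations indexed by $V\setminus\{u\}$ have at most $d^{N-1}$ isolated solutions in a hyperplane $\{x_v=z\}$. As $v\notin S$, Lemma \ref{l:size} gives $|x_v|\leq R\rho^{\theta/d}$ on the curve. So the area is at most $d^{N-1}\pi R^2\rho^{2\theta/d}$.

By the Cauchy--Schwarz inequality, the mean of $d^{-N}\sum_x|\partial x_v/\partial b_u|$ on the disc is at most $R\rho^{\theta/d-1}$. We average \eqref{eq:variation} over the polydisc and use $\theta+\theta/d-1=-1/d^2$.
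\end{proof}

\begin{proposition}\label{p:onesided}
Set $\eta:=\theta^r(r+\log|A|+\log m)$. Then
\begin{enumerate}
\item[{\rm(i)}] for every $b_S$ with $\|b_S\|\leq1$, we have $\langle\nu_b,\phi\rangle\leq\langle\mu_{B,b},\phi\rangle+C\eta$;
\item[{\rm(ii)}] if $b_S$ is uniform in $\eps K^S$ with $0<\eps\leq1$, we have $\E\langle\nu_b,\phi\rangle\geq\langle\mu_{B,b},\phi\rangle-C\eta-\theta^r\log(1/\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\rho:=(|A|m\theta^{-r})^{d^2}$, so that $\theta^r\log(70m\rho)\leq C\eta$. Let $\Phi_t^*$ be the maximum of $\Phi_t$ on $\{\|b_S\|\leq\rho\}$. By \eqref{eq:growth} and Lemma \ref{l:mean}, applied to the disc with $\eps=\rho$, we have $0\leq\Phi_t^*-I_t\leq C\eta$. Lemma \ref{l:decoupling} then gives $|\Phi_1^*-\Phi_0^*|\leq C\eta$.

For $t=0$, the equations indexed by $S$ are $x_u^d=b_u$, and those indexed by $B$ involve only $x_B$ and $x_S$. If $b_S$ is uniform in $\T^S$, then so is $x_S$. By $(\ast)$, the mean of $\Phi_0$ on $\T^S$ is therefore $\langle\mu_{B,b},\phi\rangle$. This mean is at most $\Phi_0^*$. As $\Phi_0$ is p.s.h., it is at least the mean on the unit polydisc, which is at least $\Phi_0^*-C\eta$ by Lemma \ref{l:mean}. We deduce that
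\[
|\Phi_1^*-\langle\mu_{B,b},\phi\rangle|\leq C\eta.
\]
Since $\langle\nu_b,\phi\rangle=\Phi_1(b_S)\leq\Phi_1^*$, we get (i). Lemma \ref{l:mean} applied to $\Phi_1$ gives (ii).
\end{proof}

\section{Locality and equidistribution along convergent sequences of graphs}\label{s:graphs}

\begin{proof}[Proof of Theorem \ref{t:local}]
We may assume that $\partial B\neq\varnothing$. We have $|\partial B|\leq|A|\Delta^{r+1}$, so the quantity $\eta$ of Proposition \ref{p:onesided} is at most $C|A|r\theta^r$. Take first $\phi\in\Pc(A)$ and set $Y:=\langle\nu_b-\mu_{B,b},\phi\rangle$. The proposition gives $Y\leq C\eta$ and $\E Y\geq-C\eta-\theta^r\log(1/\eps)$. Hence
\[
\E|Y|=2\,\E\max(Y,0)-\E Y\leq3C\eta+\theta^r\log(1/\eps).
\]
By Lemma \ref{l:size}, both measures are supported by $\{\|x\|\leq R\}$. The theorem now follows from Lemma \ref{l:decomposition}.
\end{proof}

The next statement needs no noise, as it only uses the upper bound.

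\begin{proposition}\label{p:canonical}
Consider a connected monic system, and let $\|b\|\leq1$. For every non-empty finite set $A'\subset V$, the measures $\mu_{B_s(A'),b}$ converge as $s\to\infty$, in the sense of finite dimensional marginals. The limit $\mu_b$ does not depend on $A'$, and is supported by the solutions of $F=b$ with $\|x\|\leq R$.
\end{proposition}

\begin{proof}
We may assume that $V$ is infinite. Let $A$ be finite and $\phi\in\Pc(A)$. Take finite sets $B\supset A$ and $B'\supset B\cup\partial B$. The measure $\mu_{B',b}$ is an average of measures associated with finite monic systems on $B'$, whose equations indexed by $B$ are the given ones. So Proposition \ref{p:onesided}(i) gives
\[
\langle\mu_{B',b},\phi\rangle\leq\langle\mu_{B,b},\phi\rangle+C\theta^r\big(r+\log|A|+\log|\partial B|\big),\qquad r:=\dist(A,\partial B).
\]
For $B=B_s(A'')$ with $A''$ finite and non-empty, the error is $O(s\theta^s)$. It follows that
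\[
\limsup_{s\to\infty}\langle\mu_{B_s(A'),b},\phi\rangle\leq\liminf_{s\to\infty}\langle\mu_{B_s(A''),b},\phi\rangle
\]
for all $A'$ and $A''$. Thus the limit exists and is independent of $A'$. By Lemma \ref{l:decomposition}, the same holds for $\Cc^2$ functions, hence for continuous ones. The assertion on the support is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:BS}]
The space of triples $(\Sc,v,x)$ with $\|x\|\leq R$ is compact and metrizable. It is enough to test the convergence on a countable dense family of continuous functions $\Theta$. We choose each of them to depend only on the restriction of the triple to a ball $A_v:=B_k(v)$, with $k$ fixed, and to be smooth in $x$ with uniformly bounded derivatives. Write $\Theta_v:=\Theta(\Sc_n,v,\cdot)$ and
\[
Z_n:=\frac1{|V_n|}\sum_{v\in V_n}\Theta_v(x^{(n)}).
\]
We show that $\E Z_n$ converges to $\alpha:=\E\langle\mu_b,\Theta(\Sc,o,\cdot)\rangle$ and that the variance of $Z_n$ tends to $0$. The constants may now depend on $\Theta$.

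The construction in Lemma \ref{l:decomposition} commutes with permutations of the coordinates. So, when computing the mean, we may assume that $\Theta_v\in\Pc(A_v)$. For $\eps\geq0$, let $\alpha_{n,r}^\eps$ be the average over $v\in V_n$ of $\E\langle\mu_{B_r(A_v),b},\Theta_v\rangle$, where $b$ is a noise of size $\eps$. For fixed $r$ and $\eps$, this is the average of a continuous function of the pointed system. Hence $\alpha^\eps_{n,r}$ has a limit $\alpha_r^\eps$ as $n\to\infty$. By Proposition \ref{p:canonical} and dominated convergence, $\alpha_r^\eps\to\alpha$ as $r\to\infty$, with $\eps$ as in the statement in case (i) and $\eps=0$ in case (ii). By Proposition \ref{p:onesided},
\begin{equation}\label{eq:sandwich}
\alpha_{n,r}^{\eps_n}-C\theta^r\big(r+\log(1/\eps_n)\big)\leq\E Z_n\leq\alpha_{n,r}^{\eps_n}+Cr\theta^r.
\end{equation}
In case (i), we let $n$ and then $r$ tend to infinity, and obtain $\E Z_n\to\alpha$.

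In case (ii), choose $r_n\to\infty$ so slowly that $\Delta^{3r_n}=O(|V_n|)$ and that $\alpha^0_{n,r_n}\to\alpha$ for each of the countably many test functions. The condition on the noise is that
\[
\eps_n\to0\qquad\text{and}\qquad\theta^{r_n}\log(1/\eps_n)\to0.
\]
For fixed $r$, uniform continuity in $b$ gives $\alpha_{n,r}^{\eps_n}\to\alpha_r^0$. So the upper bound in \eqref{eq:sandwich} yields $\limsup\E Z_n\leq\alpha$. Since $b\mapsto\langle\mu_{B,b},\Theta_v\rangle$ is p.s.h.\ and $K$ is the disc, we have $\alpha^\eps_{n,r}\geq\alpha^0_{n,r}$. So the lower bound, with $r=r_n$, yields $\liminf\E Z_n\geq\alpha$.

It remains to bound the variance. In case (i), take any $r_n\to\infty$ with $\Delta^{3r_n}=O(|V_n|)$. Suppose that $\dist(v,w)\geq2(r_n+k)+3$. Then the measure $\mu_{B,b}$ associated with $B=B_{r_n}(A_v\cup A_w)$ is a product, and its two factors depend on disjoint parts of the noise. Theorem \ref{t:local}, applied to $\Theta_v\Theta_w$, $\Theta_v$ and $\Theta_w$, shows that the covariance of $\Theta_v(x^{(n)})$ and $\Theta_w(x^{(n)})$ is $O\big(\theta^{r_n}(r_n+\log(1/\eps_n))\big)=o(1)$. The other pairs $(v,w)$ form a proportion $O(\Delta^{2r_n}/|V_n|)=o(1)$ of all pairs. This completes the proof.
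\end{proof}

\begin{example}\label{e:sharp}
On the path $\{1,\dots,n\}$, take $P_j=x_{j+1}^{d-1}$ for $j<n$, and $P_n=0$. Let $A=\{1\}$ and $r=n-2$, so that $\partial B=\{n\}$. If $b$ vanishes on $B$ and $|b_n|\leq\eps$, then $|x_1|=1$ almost surely for $\mu_B$, while $|x_1|\leq\eps^{\theta^{r+1}/d}$ for $\nu_b$. So the estimate of Theorem \ref{t:local} has the right order when $\theta^r\log(1/\eps)$ is a constant.

These systems converge to the system $x_j^d=x_{j+1}^{d-1}$ on $\Z$, whose canonical measure lives on $\T^\Z$. On the other hand, if $\|b\|\leq\eps\leq1$, a descending induction gives $|x_j|\leq2\eps^{\theta^{n-j}/d}$ for every root. So Corollary \ref{c:BS}(ii) fails without noise, and also whenever $\theta^n\log(1/\eps_n)\to\infty$.
\end{example}

\section{Equidistribution of periodic solutions and further remarks}\label{s:periodic}

We say that a root $x$ of a finite monic system is \emph{$H$-regular} if $J(x)$ is invertible and $\|J(x)^{-1}\|\leq H$. There is a constant $C_0\geq1$, depending only on $d$ and $M$, such that
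\[
\|J(x)\|\leq C_0\quad\text{and}\quad\|J(x)-J(x')\|\leq C_0\|x-x'\|\qquad\text{for }\|x\|,\|x'\|\leq R+1.
\]

\begin{lemma}\label{l:newton}
Let $H\geq1$, $\|b\|\leq1$ and $\|b'-b\|\leq1/(8C_0H^2)$. There is an injection $x\mapsto x'$ from the $H$-regular roots of $F=b$ to the $2H$-regular roots of $F=b'$, such that $\|x'-x\|\leq1/H$.
\end{lemma}

\begin{proof}
On the closed ball of centre $x$ and radius $1/(2C_0H)$, we have $\|I-J(x)^{-1}J\|\leq1/2$. So $F$ is injective and $\|J^{-1}\|\leq2H$ there. The map $z\mapsto z-J(x)^{-1}(F(z)-b')$ is a $\frac12$-contraction of this ball into itself, and its fixed point satisfies $\|x'-x\|\leq2H\|b'-b\|\leq1/(4C_0H)$. If two roots have the same image, each lies in the ball of the other, so they are equal.
\end{proof}

\begin{proposition}\label{p:nonoise}
Suppose that a proportion at least $1-\beta$ of the roots of a finite monic system $F=0$ are $H$-regular, with $H\geq1$. Then for all $A\subset V$, $r\geq1$ and $\phi\in\Cc^2(\C^A)$,
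\[
|\langle\nu-\mu_{B_r(A)},\phi\rangle|\leq C|A|^4\|\phi\|_{\Cc^2}\big(\beta+H^{-1}+\theta^r(r+\log H)\big).
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{t:local} with $\eps:=1/(8C_0H^2)$ and with $b_v=0$ outside $\partial B$, so that $\mu_{B,b}=\mu_B$. By Lemma \ref{l:newton}, we have $|\langle\nu_b-\nu,\phi\rangle|\leq2\|\phi\|_{\Cc^2}(\beta+|A|/H)$ for all such $b$.
\end{proof}

The solutions of \eqref{eq:lattice} of period $L$ are the roots of a monic system on $(\Z/L\Z)^D$, with $N=L^D$. If $B_{r+1}(A)\subset\Z^D$ injects in this torus, then $\mu_{B_r(A)}$ is the same for the torus and for $\Z^D$. From now on, the constants may depend on the equation, but not on $L$.

\begin{proof}[Proof of Theorem \ref{t:periodic}]
Let $\Disc_L(c)$ be the discriminant of the system on the torus. As $c\to\infty$, Lemma \ref{l:size} gives $\|x\|\leq R|c|^{1/d}$ for every root, hence $x_v^d=c+O(|c|^\theta)$. So $J(x)$ is the sum of a diagonal matrix with entries of modulus $(1+o(1))\,d|c|^\theta$ and of a matrix of norm $o(|c|^\theta)$, uniformly in $L$. Therefore the zeros of $\Disc_L$ lie in a disc independent of $L$, its degree is $n_L:=\theta Nd^N$, and its leading coefficient has modulus $d^{Nd^N}$. We can thus write
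\begin{equation}\label{eq:disc}
d^{-N}\log|\Disc_L(c)|=N\big(\log d+\theta u_L(c)\big),
\end{equation}
where $u_L$ is the logarithmic potential of a probability measure on that disc.

The function $U:=\sum_LL^{-2}u_L$ is the potential of a finite measure with compact support, so $\mathcal E:=\{U=-\infty\}$ is polar. Fix $c\notin\mathcal E$. As the $u_L(c)$ are bounded above, we have $u_L(c)\geq-CL^2$ for all $L$. In particular, all periodic solutions are simple.

We now absorb $c$ into $P$. By Cramer's rule and Hadamard's inequality, every root satisfies
\[
\log\|J(x)^{-1}\|\leq g(x):=N\log(2C_0)-\log|\det J(x)|,\qquad\text{and}\qquad g(x)\geq0.
\]
By \eqref{eq:disc}, the mean of $g$ over the roots is at most $CL^{D+2}$. Take $H:=\exp(\theta^{-r/2})$. By Markov's inequality, the roots which are not $H$-regular form a proportion at most $CL^{D+2}\theta^{r/2}$.

Let $\phi$ depend on the coordinates in a finite set $A\subset\Z^D$. Proposition \ref{p:nonoise} gives
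\begin{equation}\label{eq:torus}
|\langle\nu_L-\mu_{B_r(A)},\phi\rangle|\leq C_\phi L^{D+2}\theta^{r/2}
\end{equation}
whenever $B_{r+1}(A)$ injects in the torus, which is the case for $r\leq L/(2\ell)-C_A$. Applying \eqref{eq:torus} to both $r$ and $r+1$, with the same $L=O(r)$, we get
\[
|\langle\mu_{B_r(A)}-\mu_{B_{r+1}(A)},\phi\rangle|\leq C_\phi r^{D+2}\theta^{r/2}.
\]
Summing over $r$, we obtain a bound of the same form for $|\langle\mu_{B_r(A)}-\mu,\phi\rangle|$. The desired estimate follows from \eqref{eq:torus} with the largest admissible $r$.

Finally, suppose that $P$ has integer coefficients, so that $\Disc_L\in\Z[c]$. Let $c=a/q$ be in lowest terms, where $q$ has a prime factor not dividing $d$. The integer $q^{n_L}\Disc_L(c)$ is congruent to $\pm d^{Nd^N}a^{n_L}$ modulo this prime, so it is not zero. Hence $|\Disc_L(c)|\geq q^{-n_L}$. By \eqref{eq:disc}, the $u_L(c)$ are bounded below, and $c\notin\mathcal E$.
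\end{proof}

We turn to equation \eqref{eq:oneway}. Its Jacobian matrix is $J=\operatorname{diag}(p'(x_v))\,(I-Q)$, where
\[
(Q\xi)_v:=\frac1{p'(x_v)}\sum_ia_i\,\xi_{v+e_i}.
\]
The \emph{level} of $v\in\Z^D$ is $v_1+\dots+v_D$. Let $T_k$ be the set of $v$ with non-negative coordinates and level at most $k$. The entries $(Q^k)_{0u}$ depend only on $x|_{T_k}$, and vanish unless $u\in T_k$ has level $k$. Set $h:=\exp(-k^{1/3})$ and
\[
\Omega_k:=\Big\{x\in\C^{T_k}:\ \|x\|\leq R,\ \ \min_{v\in T_k}|p'(x_v)|\geq h,\ \ \sum_u|(Q^k)_{0u}|\leq\frac14\Big\}.
\]

\begin{lemma}\label{l:good}
There are $C,\gamma>0$ such that $\mu_{B,b}(\Omega_k)\geq1-C\exp(-\gamma k^{1/3})$ for all $k\geq1$, all finite sets $B\supset T_k$ and all $\|b\|\leq1$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. By $(\ast)$, the measure $\mu_{B,b}$ is sampled as follows. The values on $\partial B$ are independent and uniform in $\T$. Then, by decreasing level, each $x_v$ with $v\in B$ is chosen uniformly among the $d$ roots of $p(x_v)=b_v+\sum_ia_ix_{v+e_i}$.

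\smallskip
\emph{Step 1: the critical points of $p$ are avoided.} Fix $w\in T_k$, set $w_j:=w+je_1$, and let $s\geq1$ be the first index with $w_s\notin B$. The values $x_{w_j+e_i}$ with $j<s$ and $i\geq2$ depend only on choices made outside the line $w+\Z e_1$. Conditionally on these values, we have $x_{w_{j+1}}=f_j(x_{w_j})$, where $f_j=(p-\beta_j)/a_1$ and the constants $\beta_j$ are uniformly bounded. So the conditional law of $x_w$ is the normalized pull-back of the uniform measure on $\T$ by $f_{s-1}\circ\dots\circ f_0$. It is the Riesz measure of
\[
d^{-s}\log^+|f_{s-1}\circ\dots\circ f_0|=\log^+|z|+\sum_{j<s}d^{-j}\,g_j\circ f_{j-1}\circ\dots\circ f_0,
\]
where $g_j:=d^{-1}\log^+|f_j|-\log^+|z|$. On the Riemann sphere, the $g_j$ are uniformly bounded, and the $g_j$ and the $f_j$ are uniformly Lipschitz. Hence this potential is H\"older continuous, with uniform exponent and constant. It follows that discs of radius $t$ have mass at most $Ct^{\gamma_1}$, for some $\gamma_1>0$. Therefore, outside an event of probability at most $Ck^Dh^{\gamma_1/(d-1)}$, we have
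\begin{equation}\label{eq:noncritical}
|p'(x_v)|\geq h\quad\text{for all }v\in T_k.
\end{equation}

\emph{Step 2: inverse branches have small area.} Fix $u\in T_k$ of level $k$, and condition on the values at level $k$. We replace $x_u$ by a variable $z$ and keep the other values at this level. Denote by $X_v(z)$ the resulting functions at level $k$. Let $0<\rho\leq1$ be a constant to be chosen, and let $\mathbb D_j$ be the disc of centre $x_u$ and radius $\rho(1-j/(2k))$, for $0\leq j\leq k$.

Let $E_j$ be the event that the values $x_v$, for $v\in T_k$ of level between $k-j$ and $k-1$, extend to holomorphic functions $X_v$ on $\mathbb D_j$ which solve their equations and satisfy $p'(X_v)\neq0$. These functions are uniformly bounded.

Let $v$ have level $k-j$, and let $\Psi(z)$ be the mean of $\log(1+|x_v|^2)$ over all the roots of the equations at these $j$ levels. Descending by one level takes a $d$-th root, so $\Psi\leq2d^{-j}\log^+|z|+O(1)$. Thus $\Psi$ is subharmonic with Riesz mass at most $2d^{-j}$. Distinct roots in $E_j$ give disjoint families of simple roots over $\mathbb D_j$, and each of them contributes to this mass a constant times $\int_{\mathbb D_j}|X_v'|^2(1+|X_v|^2)^{-2}$, weighted by its probability. Hence
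\[
\E\Big[\mathbf 1_{E_j}\int_{\mathbb D_j}|X_v'|^2\Big]\leq Cd^{-j}.
\]
Set $j_0:=\lceil20k^{1/3}\rceil$. By Markov's inequality, outside an event of probability at most $Ck^{2D+1}d^{-j_0/2}$, the following holds for all $u$, all $j_0\leq j\leq k$ and all $v\in T_k$ of level $k-j$:
\begin{equation}\label{eq:area}
\text{if $E_j$ occurs, then }\int_{\mathbb D_j}|X_v'|^2\leq d^{-j/2}.
\end{equation}

\emph{Step 3: conclusion.} Assume \eqref{eq:noncritical} and \eqref{eq:area}. By \eqref{eq:noncritical}, the inverse branch of $p$ which sends $p(x_v)$ to $x_v$ is defined on a disc of radius comparable to $h^2$, with derivative at most $2/h$. So there are constants $0<\kappa\leq1\leq C_1$ with the following property. If $E_j$ occurs and $|X_v-x_v|\leq\omega\leq\kappa h^2$ on $\mathbb D_{j+1}$ at level $k-j$, then $E_{j+1}$ occurs and $|X_v-x_v|\leq C_1\omega/h$ at the next level.

We choose $\rho:=\kappa h^2(h/C_1)^{j_0}$. Then $E_{j_0}$ occurs, and $\log(1/\rho)=O(k^{2/3})$. Suppose that $E_j$ occurs, with $j_0\leq j<k$. By \eqref{eq:area} and the mean value inequality, $|X_v'|\leq Ck\,d^{-j/4}/\rho$ on $\mathbb D_{j+1}$ at level $k-j$. Hence $|X_v-x_v|\leq Ck\,d^{-j_0/4}\leq\kappa h^2$ there, and $E_{j+1}$ occurs.

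By induction $E_k$ occurs, and \eqref{eq:area} gives $|X_0'(x_u)|\leq Cd^{-k/4}/\rho\leq d^{-k/5}$. Differentiating the equations, we find that $X_0'(x_u)=(Q^k)_{0u}$. As there are at most $(k+1)^D$ vertices $u$, we conclude that $x\in\Omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:oneway}]
For $L$ large, set $k:=\lfloor L^{1/2}\rfloor$, $r:=\lfloor L/4\rfloor$ and $\delta:=\exp(-k^{3/2})$. Let $\Omega'$ be the $\delta$-neighbourhood of $\Omega_k$ for the sup norm. On $\Omega'$ we have $|p'(x_v)|\geq h/2$. The sum $\sum_u|(Q^k)_{0u}|$ has Lipschitz constant at most $(C/h)^{k+1}=\exp O(k^{4/3})$ on each ball of radius $\delta$ centred in $\Omega_k$. So this sum is at most $1/2$ on $\Omega'$.

By convolution with a product kernel, we find a function $0\leq\phi\leq1$, equal to $1$ on $\Omega_k$ and to $0$ outside $\Omega'$, with $\|\phi\|_{\Cc^2}\leq C\delta^{-2}$. Add to the system on the torus a noise $b$ of size $e^{-L}$. The set $B_{r+1}(T_k)$ injects in the torus, so Theorem \ref{t:local} and Lemma \ref{l:good} give
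\[
\E\,\nu_b(\Omega')\geq1-C\exp(-\gamma k^{1/3})-Ck^{4D}\delta^{-2}\theta^rL\geq1-C\exp(-\gamma'L^{1/6})
\]
for some $\gamma'>0$. The same holds for each of the $L^D$ translates of $\Omega'$. Hence there is a $b$ with $\|b\|\leq e^{-L}$ for which a proportion $1-o(1)$ of the roots lie in all these translates.

For such a root, $\|Q^k\|\leq1/2$ and
\[
J^{-1}=(I-Q^k)^{-1}(I+Q+\dots+Q^{k-1})\operatorname{diag}(p'(x_v))^{-1}.
\]
So it is $H$-regular with $H:=(C/h)^{k+1}=\exp O(L^{2/3})$. Since $e^{-L}\leq1/(8C_0H^2)$, Lemma \ref{l:newton} shows that a proportion $1-o(1)$ of the roots of the system without noise are $2H$-regular, and in particular simple.

For any $\Cc^2$ function $\psi$ of the coordinates in a fixed finite set $A$, Proposition \ref{p:nonoise} now gives $\langle\nu_L-\mu_{B_r(A)},\psi\rangle\to0$. We conclude by Proposition \ref{p:canonical}.
\end{proof}

\begin{remark}
Theorem \ref{t:local} contains a decay of correlations of all orders, uniform in the graph. If $\phi_1,\dots,\phi_k$ depend on sets of bounded size at mutual distance at least $2r+3$, the corresponding measure $\mu_{B,b}$ is a product. So, for a noise of size $\eps$,
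\[
\E\,\Big|\Big\langle\nu_b,\prod_j\phi_j\Big\rangle-\prod_j\langle\nu_b,\phi_j\rangle\Big|=O\Big(\theta^r\big(r+\log(1/\eps)\big)\prod_j\|\phi_j\|_{\Cc^2}\Big).
\]
Thus the complex roots show no long-range order, even on expanders.
\end{remark}

\begin{remark}
For every $c$, including $c\in\mathcal E$, Propositions \ref{p:onesided}(i) and \ref{p:canonical} give $\limsup_L\langle\nu_L,\phi\rangle\leq\langle\mu,\phi\rangle$ for all $\phi\in\Pc(A)$. By Proposition \ref{p:nonoise}, the full convergence holds as soon as a proportion $1-o(1)$ of the solutions of period $L$ are $H_L$-regular with $\log H_L=e^{o(L)}$. We have not proved this for $c\in\mathcal E$ beyond the case of equation \eqref{eq:oneway}.
\end{remark}

\end{document}
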